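\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T5]{fontenc}
\usepackage{amsthm,amssymb,lmodern}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{props}{Proposition}[subsection]
\newtheorem{lems}[props]{Lemma}
\newtheorem{corls}[props]{Corollary}
\theoremstyle{definition}
\newtheorem{defns}[props]{Definition}
\newtheorem{notas}[props]{Notation}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_2}
\newcommand{\A}{\mathcal A}
\newcommand{\Des}{\mathcal D}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Weight vectors and spherical classes]{Weight vectors in the cobar complex\\ and the algebraic conjecture\\ on spherical classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be the mod 2 Steenrod algebra and $D_s$ the Dickson algebra of rank $s$. The Lannes--Zarati homomorphism $\varphi_s$ maps $\Ext_\A^{s,s+n}(\F,\F)$ to the dual of $(\F\otimes_\A D_s)_n$. It is an algebraic model for the Hurewicz map of $Q_0S^0$.

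Hưng's \emph{algebraic conjecture on spherical classes} asserts that $\varphi_s$ vanishes in all positive stems when $s\geqslant 3$. It is known for $s=3,4,5$.

We prove it for every $s\geqslant 6$, and so complete the proof of the conjecture. In fact we show that for such $s$, every class of stem $n>0$ becomes zero when the coefficients are enlarged to the part of the dual Steenrod algebra of degree at most $n/2$. The proof filters the cobar complex by partial sums of weight vectors, a device also used in the hit problem.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\A$ be the mod 2 Steenrod algebra, and let $P_s$ be the mod 2 cohomology of $B(\mathbb Z/2)^s$, a polynomial algebra on $s$ classes of degree one. The invariants of $GL_s(\F)$ in $P_s$ form the Dickson algebra $D_s$. It is an $\A$-module, and $\F\otimes_\A D_s$ is its space of generators.

Lannes and Zarati \cite{lz} constructed homomorphisms
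\[
\varphi_s:\Ext_\A^{s,s+n}(\F,\F)\longrightarrow (\F\otimes_\A D_s)_n^*,
\]
which correspond to an associated graded of the mod 2 Hurewicz map of $Q_0S^0$ (see also Goerss \cite{go}). The integer $n$ is called the stem. The map $\varphi_1$ detects the Hopf classes $h_i$, and $\varphi_2$ detects the Kervaire classes $h_i^2$. The conjecture on spherical classes, which goes back to Curtis \cite{cu} (see also Wellington \cite{we}), predicts that in positive degrees the Hurewicz map detects only elements of Hopf or Kervaire invariant one. In 1997 Hưng proposed the following algebraic form of it.

\begin{con}[Hưng \cite{h97}]\label{conj}
If $s\geqslant 3$, then $\varphi_s$ is zero in every stem $n>0$.
\end{con}

The conjecture was proved by Hưng for $s=3$ \cite{h97} and $s=4$ \cite{h03}, and by Hưng, Quỳnh and Tuấn \cite{hqt} for $s=5$. Chơn and Như \cite{cn} checked a finite range of stems for $s=6$. These proofs depend on explicit knowledge of $\Ext_\A^s$ or of $\F\otimes_\A D_s$. To our knowledge, no value $s\geqslant 6$ had been settled.

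Two partial results hold for all $s\geqslant3$. Hưng and Peterson \cite{hp} showed that $\varphi_s$ kills the decomposable classes of positive stem. Hưng and Nam \cite{hn} showed that every element of positive degree in $D_s$ is hit in $P_s$, which means that the conjecture holds on the image of Singer's transfer. The latter theorem was extended to unstable modules by Hưng and Powell \cite{hpo}.

Write $\A_*$ for the dual Steenrod algebra and $B_k\subset\A_*$ for the left subcomodule spanned by the elements of degree at most $k$. Our main result is the following.

\begin{thm}\label{main}
Let $s\geqslant 6$ and $n\geqslant 1$. The inclusion $\F\subset B_{\lfloor n/2\rfloor}$ induces the zero map
\[
\Ext_{\A_*}^{s,s+n}(\F,\F)\longrightarrow \Ext_{\A_*}^{s,s+n}(\F,B_{\lfloor n/2\rfloor}).
\]
\end{thm}

A class that vanishes with these coefficients is killed by $\varphi_s$ (Proposition \ref{crit}). Together with the three known cases, this settles the conjecture.

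\begin{corl}\label{cor1}
Conjecture $\ref{conj}$ is true for all $s\geqslant 3$.
\end{corl}

The method has a parallel in Sum's work \cite{sum} on the Peterson hit problem. In his notion of strongly inadmissible monomial, a relation is required to hold only modulo the monomials whose weight vector has a small partial sum. Those monomials are hit by Silverman's criterion \cite{sil}, in the form given by Walker and Wood \cite[Theorem 14.1.3]{ww}. They remain negligible when further factors are attached, so a relation in a short block can be inserted into a long monomial.

We work in the cobar complex of $\A_*$. We attach a weight vector to each cobar word, and we discard words according to partial sums of that vector. The rest of the complex is analysed with filtrations of the kind introduced by May \cite{may}. At most one family of obstructions survives. It is removed by inserting the short relations $h_ch_{c+1}=0$ and $h_c^4=0$ into long words, modulo the discarded terms. These relations are the only facts about the cohomology of $\A$ used in the proof of Theorem \ref{main}, and no theorem on the hit problem is needed.

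We make no claim about the topological conjecture, since a map whose associated graded is zero need not be zero. Nor do we treat the extension of Conjecture \ref{conj} to arbitrary unstable modules proposed in \cite{ht}.

The rest of the paper has three sections. Section \ref{s2} defines the weight vector and gives a criterion for the vanishing of $\varphi_s$. Section \ref{s3} studies the filtration of the cobar complex by weight. Section \ref{s4} applies these results to prove Theorem \ref{main} and its consequences.

\section{Preliminaries}\label{s2}

Here we fix our conventions for the cobar complex, for which we refer to \cite[Appendix A1]{ra}, and we recall the definition of $\varphi_s$.

\subsection{The cobar complex and the weight vector}

We use the conjugates of Milnor's generators \cite{mi}, so that $\A_*=\F[\zeta_1,\zeta_2,\ldots]$ with
\[
\deg\zeta_n=2^n-1,\qquad \Delta\zeta_n=\sum_{i=0}^n\zeta_i\otimes\zeta_{n-i}^{2^i},\qquad \zeta_0=1.
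\]

\begin{notas}
For $0\leqslant a\leqslant b$, put $x_{a,b}=\zeta_{b-a+1}^{2^a}$. We call $x_{a,b}$ a \emph{letter} and say that it \emph{occupies the levels} $a,a+1,\ldots,b$. Its degree is $2^a+2^{a+1}+\cdots+2^b$. We write $h_i=x_{i,i}$. With the convention $x_{a,a-1}=1$, we have
\begin{equation}\label{rules}
\Delta x_{a,b}=\sum_{i=a}^{b+1}x_{a,i-1}\otimes x_{i,b},\qquad x_{a,b}^2=x_{a+1,b+1}.
\end{equation}
Writing exponents in base 2 shows that every monomial of $\A_*$ is a product of distinct letters in exactly one way. These are called the letters of the monomial.
\end{notas}

For a left $\A_*$-comodule $M$, let $C(M)$ be the reduced cobar complex, which computes $\Ext_{\A_*}(\F,M)$. Put $C=C(\A_*)$. In cohomological degree $p$ it has a basis of \emph{words}
\[
w=[m_1|\cdots|m_p]\,m_0,
\]
where the $m_l$ are monomials and $m_1,\ldots,m_p\ne1$. We call $m_1,\ldots,m_p$ the \emph{entries} of $w$ and $m_0$ its \emph{coefficient}. The internal degree of $w$ is $\sum_{l=0}^p\deg m_l$. The differential is
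\[
dw=\sum_{l=1}^p\sum\,[m_1|\cdots|m_l'|m_l''|\cdots|m_p]\,m_0+\sum\,[m_1|\cdots|m_p|m_0']\,m_0''.
\]
Here $\Delta m_l=\sum m_l'\otimes m_l''$, and terms with an entry equal to $1$ are omitted.

We have $C(\F)\subset C(B_k)\subset C$, and $H^p(C)=0$ for $p>0$. The differential algebra $C(\F)$ acts on the left of $C$ by juxtaposition, and the Leibniz rule holds. The class of the cocycle $[h_i]$ is the usual element $h_i$. By Adams \cite{ad}, $h_ih_{i+1}=0$ and $h_{i+1}^3=h_i^2h_{i+2}$ for $i\geqslant0$. Hence
\begin{equation}\label{adams}
h_ch_{c+1}=0\quad\text{and}\quad h_c^4=0\quad\text{in }\Ext_{\A_*}(\F,\F),\text{ for }c\geqslant1.
\end{equation}

\begin{defns}
For a monomial $m$ and $i\geqslant 0$, let $\omega_i(m)$ be the number of letters of $m$ that occupy the level $i$. The \emph{weight vector} of a word $w=[m_1|\cdots|m_p]m_0$ and its \emph{partial sums} are given by
\[
\omega_i(w)=\sum_{l=1}^p\omega_i(m_l),\qquad \tau_j(w)=\sum_{i\geqslant j}2^i\omega_i(w).
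\]
The coefficient $m_0$ is not counted.
\end{defns}

The integer $\tau_j(w)$ is divisible by $2^j$, and $\tau_j(w)\leqslant\tau_0(w)$. Moreover $\tau_0(w)$ is the total degree of the entries. So in internal degree $t$, the complex $C(B_k)$ is spanned by the words with $\tau_0\geqslant t-k$.

\begin{lems}\label{mono}
Let $g$ be a function from letters to non-negative integers such that
\begin{align}
g(x_{a,i-1})+g(x_{i,b})&\geqslant g(x_{a,b})\qquad (a<i\leqslant b),\label{g1}\\
g(x_{a+1,b+1})&\geqslant 2g(x_{a,b}).\label{g2}
\end{align}
Extend $g$ to monomials by summing over their letters. Then $g(m')+g(m'')\geqslant g(m)$ for every term $m'\otimes m''$ of $\Delta m$.

If \eqref{g2} is always strict, then the terms with equality are obtained as follows. In the coproduct of each letter of $m$, delete the terms for which \eqref{g1} is strict. Then multiply these coproducts, treating the square of every letter as zero.
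\end{lems}

\begin{proof}
Expand the product of the coproducts of the letters of $m$. By \eqref{g1}, the sum of $g$ over all letters in a term of the expansion is at least $g(m)$. Repeated letters in a tensor factor are then removed by the second rule in \eqref{rules}. By \eqref{g2}, no such step lowers the sum, and each step raises it if \eqref{g2} is strict.
\end{proof}

\begin{corls}\label{tau}
If a word $w'$ occurs in $dw$, then $\tau_j(w')\geqslant\tau_j(w)$ for all $j\geqslant 0$.
\end{corls}

\begin{proof}
Apply Lemma \ref{mono} to $g(x_{a,b})=\sum_{\max(a,j)\leqslant i\leqslant b}2^i$. This handles the terms in which an entry is split. The other terms of $dw$ keep all the entries of $w$ and add a new one.
\end{proof}

Thus any family of lower bounds on the $\tau_j$ defines a subcomplex of $C$.

All our complexes are finite-dimensional in each internal degree, so our filtrations are finite there. Consequently a complex has $H^p=0$ if its associated graded does, and a filtered map is a quasi-isomorphism if its associated graded is. We also use the standard fact that the cohomology of an exterior Hopf algebra on primitive generators is polynomial, in the following form.

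\begin{lems}\label{ext}
The cobar complex of an exterior Hopf algebra over $\F$ on primitive generators is a direct sum of subcomplexes, indexed by the multiset $U$ of generators occurring in a word. The cohomology of the summand indexed by $U$ is one-dimensional and lies in degree $|U|$.
\end{lems}

\subsection{A criterion for the vanishing of $\varphi_s$}

An $\A$-module is \emph{unstable} if $Sq^ix=0$ whenever $i>\deg x$. Let $\Des X$ be the largest unstable quotient of an $\A$-module $X$. Choose a free resolution $(F_\bullet,\partial)$ of $\Sigma^{1-s}\F$. Lannes and Zarati \cite{lz} proved that
\[
H_s(\Des F_\bullet)\cong\Sigma D_s.
\]
A class $z\in\Ext_\A^{s,s+n}(\F,\F)$ is represented by a cocycle $f:F_s\to\Sigma^{n+1}\F$. The target is unstable, so $f$ factors through $\Des F_s$ and induces an $\A$-linear map $\Sigma D_s\to\Sigma^{n+1}\F$. By definition, this map is $\varphi_s(z)$; see \cite{lz,h97}.

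The next criterion is a formal consequence of the definition.

\begin{props}\label{crit}
Suppose that $2k\leqslant n+1$ and that $z\in\Ext_\A^{s,s+n}(\F,\F)$ maps to zero in $H^s(C(B_k))$. Then $\varphi_s(z)=0$.
\end{props}

\begin{proof}
A finite-dimensional left $\A_*$-comodule $M$ is a right $\A$-module. By conjugation it is a left $\A$-module, in which the elements of degree $i$ are given degree $-i$. There is a natural isomorphism
\[
\Ext_{\A_*}^{s,s+n}(\F,M)\cong\Ext^s_\A(\Sigma^{1-s}\F,\Sigma^{n+1}M).
\]
The module $J=\Sigma^{n+1}B_k$ lies in degrees from $n+1-k$ to $n+1$. If $x\in J$ is nonzero and $i>\deg x$, then $\deg x+i>2(n+1-k)\geqslant n+1$. So $J$ is unstable.

Let $\iota:\Sigma^{n+1}\F\to J$ be the inclusion, and let $f$ represent $z$. By hypothesis, $\iota f=f'\partial$ for some $\A$-linear map $f':F_{s-1}\to J$. As $J$ is unstable, $f'$ factors through $\Des F_{s-1}$. Hence $\iota f$ vanishes on the cycles of $\Des F_s$. Since $\iota$ is injective, $f$ vanishes on them too.
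\end{proof}

\section{On the weight filtration of the cobar complex}\label{s3}

Every cocycle $z\in C(\F)$ of positive cohomological degree has the form $dy$ with $y\in C$. We want to choose $y$ so that $\tau_0$ is large on all its words. Subsection \ref{s31} gives lower bounds for the partial sums of $z$. Subsection \ref{s32} studies the groups that obstruct similar bounds for $y$. Subsection \ref{s33} deals with the one case in which these groups will not vanish.

\subsection{The weights of a cocycle}\label{s31}

\begin{props}\label{rep}
Let $s,t\geqslant1$ and put $N_j=\lceil (t+s)/2^j\rceil$. Every class in $\Ext_{\A_*}^{s,t}(\F,\F)$ is represented by a cocycle of $C(\F)$ all of whose words satisfy
\begin{equation}\label{bound}
\tau_j\geqslant 2^j(N_j-s)\qquad\text{for all }j\geqslant 0.
\end{equation}
\end{props}

\begin{proof}
Work in internal degree $t$. The words of $C(\F)$ that satisfy \eqref{bound} span a subcomplex $S$. It suffices to show that $H^s(C(\F)/S)=0$.

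For $g(x_{a,b})=3^b$, both \eqref{g1} and \eqref{g2} are strict. Filter $C(\F)$ by the sum of $g$ over the entries of a word. By Lemma \ref{mono}, the associated graded is the cobar complex of the exterior Hopf algebra on all the letters, taken to be primitive. The weight vector of a word depends only on its multiset $U$ of letters. So the associated graded of $C(\F)/S$ is the sum of the summands whose $U$ violates \eqref{bound}. By Lemma \ref{ext}, it remains to check that no such $U$ has exactly $s$ elements.

Suppose that $|U|=s$. Then $\omega_i\leqslant s$ for all $i$, and therefore
\[
\tau_j=t-\sum_{i<j}2^i\omega_i\geqslant t+s-2^js.
\]
Since $\tau_j$ is divisible by $2^j$, the inequality \eqref{bound} follows.
\end{proof}

\subsection{The pieces of fixed weight}\label{s32}

\begin{notas}
Let $\eta=(\eta_0,\eta_1,\ldots)$ be a sequence of non-negative integers, almost all zero. We omit trailing zeros and put $|\eta|=\sum_i\eta_i$. For $j\geqslant0$, let $C_j(\eta)$ be the span of the words with
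\[
\omega_{j+i}(w)=\eta_i\qquad\text{for all }i\geqslant0.
\]
Its differential is obtained from $d$ by deleting all other words.
\end{notas}

The numbers $\tau_i$ with $i\geqslant j$ determine $\eta$, and $d$ lowers none of them. So $\bigoplus_\eta C_j(\eta)$ is the associated graded of $C$ for the filtration by $\sum_{i\geqslant j}\tau_i$.

More generally, let $S'\subset S$ be subcomplexes defined by lower bounds on some of the $\tau_i$ with $i\geqslant j$. The associated graded of $S/S'$ is the sum of those $C_j(\eta)$ whose words lie in $S$ and not in $S'$. We call these the \emph{pieces} of $S/S'$.

\begin{props}\label{piece}
Let $j\geqslant0$.

{\rm i)} If $p>|\eta|$, then $H^p(C_j(\eta))=0$.

{\rm ii)} If $\eta_0>0$ and $\eta_1>0$, then $H^{|\eta|}(C_j(\eta))=0$.

{\rm iii)} If $r\geqslant1$, then $C_j(1,r)$ is acyclic.

{\rm iv)} For $r\geqslant1$ and $\varepsilon\in\{0,1\}$, the maps given by left juxtaposition,
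\[
[h_{j+1}]:C_j(0,r-1)\to C_j(0,r),\qquad [h_{j+2}]:C_j(\varepsilon)\to C_j(\varepsilon,0,1),
\]
induce isomorphisms $H^p\to H^{p+1}$ for all $p\in\mathbb Z$.
\end{props}

We first show that the letters lying entirely below the level $j$ can be ignored. Let $E_j$ be the exterior Hopf algebra on the letters $x_{a,b}$ with $b\geqslant j$, in which
\[
\Delta x_{a,j+1}=x_{a,j+1}\otimes1+x_{a,j}\otimes h_{j+1}+1\otimes x_{a,j+1}\qquad(a\leqslant j)
\]
and all other letters are primitive. It is multigraded by $(\omega_j,\omega_{j+1},\ldots)$. Let $K(\eta)$ be the part of multidegree $\eta$ of its cobar complex with trivial coefficients. Let $V$ be the underlying vector space of $E_j$, graded by internal degree only.

\begin{lems}\label{low}
The complex $C_j(\eta)$ has a filtration whose associated graded contains $K(\eta)\otimes V$ as a subcomplex, and this inclusion is a quasi-isomorphism. The filtrations and the inclusions are compatible with left juxtaposition by $[h_i]$ for $i\geqslant j$.
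\end{lems}

\begin{proof}
Put $g(x_{a,j+1})=4\cdot3^j$ for $a\leqslant j$, and $g(x_{a,b})=3^b$ for every other letter. The inequality \eqref{g2} is strict, because
\[
g(x_{a+1,b+1})\geqslant3^{b+1}>2\cdot\tfrac43\cdot3^b\geqslant2g(x_{a,b}).
\]
The inequality \eqref{g1} is an equality when $i=b=j+1$. In all other cases it is strict, since then $g(x_{i,b})=g(x_{a,b})$. By Lemma \ref{mono}, the associated graded of $\A_*$ is the Hopf algebra $E'\otimes E_j$. Here $E'$ is exterior on the letters $x_{a,b}$ with $b<j$, and these are primitive.

Filter $C_j(\eta)$ by $\sum_{l=0}^pg(m_l)$, this time counting the coefficient. In the associated graded, splitting an entry does not change the weight vector. A term $[m_1|\cdots|m_p|m_0']m_0''$ stays in $C_j(\eta)$ exactly when $m_0'\in E'$. So the associated graded is the part of multidegree $\eta$ of the cobar complex of $E'\otimes E_j$ with coefficients in $E'\otimes V$. Here the coefficients have multidegree zero, $E'$ coacts on itself by its coproduct, and $V$ is a trivial comodule.

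Now $\Ext_{E'}(\F,E')=\F$. By the K\"unneth theorem, the inclusion of $K(\eta)\otimes V$ is a quasi-isomorphism. Juxtaposition by $[h_i]$ shifts the filtration by the constant $g(h_i)$ and commutes with these inclusions.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{piece}$]
By Lemma \ref{low}, we may replace $C_j(\eta)$ by $K(\eta)$ in each statement.

i) Every letter of $E_j$ occupies at least one level $\geqslant j$. So a word of $K(\eta)$ has at most $|\eta|$ entries.

ii) In a word with $|\eta|$ entries, each entry is a single letter occupying exactly one level $\geqslant j$. Such a letter is either $x_{a,j}$ or $h_i$ with $i>j$, and it is primitive in $E_j$. For distinct primitive letters $v,v'$ we have $d[vv']=[v|v']+[v'|v]$. So the entries can be permuted modulo coboundaries.

Since $\eta_0>0$ and $\eta_1>0$, one entry is some $x_{a,j}$ and another is $h_{j+1}$. Move them to the front. As $[x_{a,j}|h_{j+1}]=d[x_{a,j+1}]$, the word is a coboundary.

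iii) A word of $K(1,r)$ contains exactly one letter of the form $x_{a,j}$ or $x_{a,j+1}$ with $a\leqslant j$. All its other letters are equal to $h_{j+1}$. The complex splits according to the value of $a$.

For fixed $a$, the words containing $x_{a,j}$ span a subcomplex. By Lemma \ref{ext}, its cohomology is one-dimensional and lies in degree $r+1$. Likewise, the cohomology of the quotient is one-dimensional and lies in degree $r$. By ii) the connecting map is onto, so it is an isomorphism.

iv) Only primitive letters occur in these complexes, so Lemma \ref{ext} applies. The first map sends the basis element $h_{j+1}^{r-1}$ to the basis element $h_{j+1}^r$. For $\varepsilon=0$, the second map sends the basis element $1$ to $h_{j+2}$. For $\varepsilon=1$, it sends the basis $\{x_{a,j}\}_{a\leqslant j}$ to the basis $\{h_{j+2}x_{a,j}\}_{a\leqslant j}$.
\end{proof}

\subsection{A reduction modulo negligible words}\label{s33}

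Throughout this subsection we fix $c\geqslant1$, put $u=2^c$, and allow all internal degrees. For $r\geqslant0$, define three subcomplexes of $C$ by the following conditions on words:
\begin{align*}
S_r&:\quad \tau_c\geqslant ru,\\
S_r'&:\quad \tau_c\geqslant ru\ \text{ and }\ \tau_{c-1}\geqslant(r+1)u,\\
T_r&:\quad \tau_0\geqslant(r+1)u.
\end{align*}
Then $S_r'\subset S_r\cap T_r$. The words of $T_r$ are the ones we regard as negligible.

\begin{props}\label{reduce}
Let $r\geqslant5$, and let $y\in S_r$ be a cochain of cohomological degree $r$ with $dy\in S_r'$. Then $y$ differs from an element of $T_r$ by a coboundary of $C$.
\end{props}

Put $Q_r=S_r/S_r'$. It is spanned by the words with $\tau_c=ru$ and $\omega_{c-1}\leqslant1$. Left juxtaposition gives injective chain maps
\[
[h_c]:Q_{r-1}\to Q_r,\qquad [h_{c+1}]:Q_{r-2}\to Q_r,
\]
which raise the cohomological degree by one. The proposition rests on the following divisibility property.

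\begin{lems}\label{div}
We have $H^r(Q_r)=h_cH^{r-1}(Q_{r-1})$ for $r\geqslant3$, and
\[
H^2(Q_2)=h_cH^1(Q_1)+h_{c+1}H^1(Q_0).
\]
\end{lems}

\begin{proof}
Put $j=c-1$. The pieces of $Q_r$ are the complexes $C_j(\eta)$ with
\[
\eta_0\leqslant1,\qquad \eta_1+2\eta_2+4\eta_3+\cdots=r.
\]
For such a sequence, $|\eta|=r+\eta_0-(\eta_2+3\eta_3+\cdots)$. So $|\eta|\geqslant r$ only for $(0,r)$, $(1,r)$ and, when $r\geqslant 2$, $(1,r-2,1)$. Among these, only $(1,r)$ has $|\eta|>r$. Parts i)--iii) of Proposition \ref{piece} now give two facts.
\begin{enumerate}
\item[(a)] If $r\geqslant1$, every piece of $Q_r$ has $H^{r+1}=0$.
\item[(b)] If $r\geqslant3$, every piece of $Q_r$ other than $C_j(0,r)$ has $H^r=0$.
\end{enumerate}

Let $r\geqslant3$. It suffices to prove that $H^r(Q_r/[h_c]Q_{r-1})=0$. This quotient is filtered with graded pieces $C_j(\eta)/[h_c]C_j(\eta')$, where $\eta'$ is obtained from $\eta$ by lowering $\eta_1$ by one. If $\eta_1=0$, we read $C_j(\eta')$ as zero.

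For $\eta=(0,r)$, the graded piece is acyclic by Proposition \ref{piece} iv). For any other $\eta$, consider the exact sequence
\[
H^r(C_j(\eta))\longrightarrow H^r\bigl(C_j(\eta)/[h_c]C_j(\eta')\bigr)\longrightarrow H^r(C_j(\eta')).
\]
The left group is zero by (b). The right group is zero by (a), applied to $Q_{r-1}$. This proves the first assertion.

For the second assertion, consider the chain map
\[
([h_c],[h_{c+1}]):Q_1\oplus Q_0\longrightarrow Q_2.
\]
Its associated graded is the direct sum of the four maps
\begin{align*}
C_j(0,1)&\to C_j(0,2),& C_j(1,1)&\to C_j(1,2),\\
C_j(0)&\to C_j(0,0,1),& C_j(1)&\to C_j(1,0,1).
\end{align*}
Each induces an isomorphism in cohomology, by parts iii) and iv) of Proposition \ref{piece}. Hence so does the chain map.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{reduce}$]
The cochain $y$ defines a class in $H^r(Q_r)$. Repeated use of Lemma \ref{div} gives
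\[
y=[h_c]^{r-1}y'+[h_c]^{r-2}[h_{c+1}]\,y''+y_1+dy_2,
\]
where the powers denote juxtaposition, $y_1\in S'_r$, $dy'\in S_1'$ and $dy''\in S_0'$.

Since $r\geqslant5$, the relations \eqref{adams} provide $\beta,\gamma\in C(\F)$ with
\[
d\beta=[h_c]^{r-1},\qquad d\gamma=[h_c]^{r-2}[h_{c+1}].
\]
Their internal degrees are $(r-1)u$ and $ru$, respectively. By the Leibniz rule,
\[
y+d(y_2+\beta y'+\gamma y'')=y_1+\beta\,dy'+\gamma\,dy''.
\]
The words of $dy'$ have $\tau_0\geqslant2u$, and those of $dy''$ have $\tau_0\geqslant u$. Juxtaposition with $\beta$ raises $\tau_0$ by $(r-1)u$, and juxtaposition with $\gamma$ raises it by $ru$. So the right side lies in $T_r$.
\end{proof}

\section{An application to the Lannes--Zarati homomorphism}\label{s4}

We now choose a level $c$ suited to the bidegree and combine the results of Section \ref{s3}.

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor1}}

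\begin{proof}[Proof of Theorem $\ref{main}$]
We work in internal degree $t=s+n$. Put $N_j=\lceil(t+s)/2^j\rceil$. Then $N_{j+1}=\lceil N_j/2\rceil$, so
\begin{equation}\label{halve}
2N_{j+1}-1\leqslant N_j\leqslant2N_{j+1}.
\end{equation}
We have $N_1=s+\lceil n/2\rceil>s$, and $N_j=1$ for large $j$. Let $c\geqslant0$ be the largest integer with $N_{c+1}\geqslant s$. Put $u=2^c$ and $N=N_{c+1}$. Since $N_{c+2}\leqslant s-1$, we get
\[
s\leqslant N\leqslant2s-2,\qquad uN\geqslant\frac{t+s}2.
\]

Represent a given class by a cocycle $z$ as in Proposition \ref{rep}. It suffices to find $y\in C$ with $dy=z$, all of whose words satisfy $\tau_0\geqslant uN$. Indeed, the coefficients of such words have degree at most $t-uN\leqslant n/2$, so $y\in C(B_{\lfloor n/2\rfloor})$.

\medskip
\noindent\emph{Case 1: $N>s$.} Put $e=N-s$, so that $1\leqslant e\leqslant s-2$. Let $S\subset C$ be the subcomplex defined by $\tau_{c+1}\geqslant2ue$. Let $S'\subset S$ be defined by the further condition $\tau_c\geqslant uN$. By \eqref{bound} and \eqref{halve}, the words of $z$ satisfy
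\[
\tau_{c+1}\geqslant2ue,\qquad \tau_c\geqslant u(2N-1-s)\geqslant uN.
\]
Hence $z\in S'$. We claim that $H^{s-1}(C/S')=0$.

The pieces of $C/S$ are the complexes $C_{c+1}(\eta)$ with $\sum_i2^i\eta_i<e$. They have $|\eta|<s-1$. So $H^{s-1}(C/S)=0$, by Proposition \ref{piece} i).

The pieces of $S/S'$ are the complexes $C_c(\eta)$ with
\[
e':=\sum_{i\geqslant1}2^{i-1}\eta_i\geqslant e,\qquad \eta_0+2e'\leqslant s+e-1.
\]
For these we have
\[
|\eta|\leqslant\eta_0+e'\leqslant s-1+e-e'\leqslant s-1.
\]
If $|\eta|<s-1$, the piece has $H^{s-1}=0$ by Proposition \ref{piece} i). If $|\eta|=s-1$, then all three inequalities are equalities, which forces $\eta=(s-1-e,e)$. Both terms of this sequence are positive, so the piece has $H^{s-1}=0$ by Proposition \ref{piece} ii). Thus $H^{s-1}(S/S')=0$, and the claim follows.

The exact sequence $H^{s-1}(C/S')\to H^s(S')\to H^s(C)$ now shows that $H^s(S')=0$. So $z=dy$ with $y\in S'$. The words of $y$ satisfy $\tau_0\geqslant\tau_c\geqslant uN$, as required.

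\medskip
\noindent\emph{Case 2: $N=s$.} Since $N_1>s$, we have $c\geqslant1$. Use the notation of Subsection \ref{s33} with $r=s-1\geqslant5$. By \eqref{halve}, $N_c\geqslant2s-1$ and $N_{c-1}\geqslant4s-3$. So by \eqref{bound} the words of $z$ satisfy
\[
\tau_c\geqslant(s-1)u,\qquad \tau_{c-1}\geqslant\frac u2\,(3s-3)\geqslant su.
\]
Hence $z\in S_r'$.

The pieces of $C/S_r$ are the complexes $C_c(\eta)$ with $\sum_i2^i\eta_i<r$. By Proposition \ref{piece} i), $H^r(C/S_r)=0$. As in Case 1, it follows that $H^s(S_r)=0$. So $z=dy$ for some $y\in S_r$ of cohomological degree $r$.

By Proposition \ref{reduce}, we may add a coboundary to $y$ so that $y\in T_r$. This does not change $dy$, and the words of $y$ now satisfy $\tau_0\geqslant su=uN$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor1}$]
For $s\geqslant6$, apply Theorem \ref{main} and Proposition \ref{crit} with $k=\lfloor n/2\rfloor$. The vanishing of $\varphi_3$, $\varphi_4$ and $\varphi_5$ in all positive stems is proved in \cite{h97}, \cite{h03} and \cite{hqt}, respectively.
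\end{proof}

\subsection{Two consequences}

Singer \cite{si} described the dual of the lambda algebra as a chain complex $\Gamma^\wedge$ built from invariants. Its homology is $\Tor^\A(\F,\F)$, and $\Gamma_s^\wedge$ contains $D_s$. Hưng \cite{h01} proved that the elements of $D_s$ are cycles and that the inclusion $D_s\subset\Gamma^\wedge_s$ induces the dual of $\varphi_s$. Corollary \ref{cor1} therefore gives the following statement, which was conjectured in \cite{h01}.

\begin{corls}
If $s\geqslant3$, every element of positive degree in $D_s$ is a boundary in Singer's complex $\Gamma^\wedge$.
\end{corls}

Theorem \ref{main} bounds the degree of the coefficients, and so it also constrains the differentials of a minimal resolution. Let $\A_{>k}$ be the ideal spanned by the Steenrod operations of degree greater than $k$.

\begin{corls}
Let $(F_\bullet,\partial)$ be a minimal free resolution of the $\A$-module $\F$. Let $s\geqslant6$ and $n\geqslant1$, and let $v\in F_s$ be a basis element of degree $s+n$. Then $\partial v\notin\A_{>n/2}F_{s-1}$.
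\end{corls}

\begin{proof}
Choose an $\A$-linear map $f:F_s\to\Sigma^{s+n}\F$ with $f(v)\neq0$. It is a cocycle, because the resolution is minimal. By Theorem \ref{main}, its composite with the inclusion into $J=\Sigma^{s+n}B_{\lfloor n/2\rfloor}$ equals $f'\partial$ for some $\A$-linear map $f':F_{s-1}\to J$. Thus $f'(\partial v)\ne0$. Since $\A_{>n/2}$ annihilates $J$, the result follows.
\end{proof}

\end{document}
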